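\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Liouville Theorem for the gKdV Equation]{A Liouville Theorem without Smallness for the Generalized KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Liouville theorem for solutions of any size of the generalized
Korteweg-de Vries equation with a general nonlinearity: a non-dispersive
solution $u$ which is positive, and for which $1/u$ is convex in space at every
time, is a solitary wave. Neither integrability nor closeness to a solitary wave
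is assumed. The proof rests on an exact monotonicity formula for the nonlinear
flow. For power nonlinearities we deduce a necessary and sufficient condition
for the weak limits of a solution along a path to be solitary waves.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rigidity of localized solutions of the generalized
Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
u_t+(u_{xx}+f(u))_x=0,
\end{equation}
where $u=u(t,x)$ is real valued and $x\in\R$. The choices $f(u)=u^2$ and
$f(u)=u^3$ give the integrable KdV and modified KdV equations. We are mainly
interested in non-integrable cases, such as $f(u)=u^4$. We write
$F(s)=\int_0^sf$.

A \textit{solitary wave} is a solution $u(t,x)=Q(x-ct)$ whose profile is
positive, tends to zero at infinity and satisfies
\begin{equation}\label{ode}
Q''+f(Q)=cQ.
\end{equation}
For $f(s)=s^p$, $p>1$, the profiles are the translates of
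\begin{equation}\label{soliton}
Q_c(x)=\left(\frac{(p+1)c}{2}\,
\operatorname{sech}^2\Big(\frac{p-1}{2}\sqrt c\,x\Big)\right)^{\frac1{p-1}},
\qquad c>0 .
\end{equation}
The flow formally preserves the quantities
\begin{equation}\label{conserved}
I(u)=\int u\,dx,\qquad M(u)=\int u^2dx,\qquad
E(u)=\int\Big(\frac12u_x^2-F(u)\Big)dx .
\end{equation}

A global solution is called \textit{non-dispersive} if its mass stays
concentrated, for all positive and negative times, around a point moving to the
right (see Definition \ref{defnd}). The \textit{Liouville problem} asks when
such a solution must be a solitary wave. This is the rigidity step in the
compactness approach to asymptotic stability and soliton resolution. Some
restriction is needed, because the modified KdV equation has sign-changing
breathers \cite{wadati}.

Martel and Merle solved the problem for solutions which remain in a small
$H^1$-neighborhood of the orbit of a solitary wave. They treated $p=5$ in
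\cite{mm1}, $p=2,3,4$ in \cite{mm2}, and a class of general nonlinearities in
\cite{mm3}. The linearized problem was solved for all powers by Martel
\cite{martel}. Laurent and Martel \cite{lm} proved that non-dispersive
solutions are smooth and decay exponentially. Friederich \cite{friederich}
obtained rigidity near sums of solitary waves, and also treated large solutions
in the integrable cases. Mu\~noz and Ponce \cite{mp} excluded small standing
breathers for large classes of nonlinearities. For the defocusing equation,
which has no solitary waves, Tao \cite{tao} found a monotonicity formula valid
for large data. We know of no earlier result which identifies large solutions of
a given non-integrable equation \eqref{gkdv} as solitary waves without assuming
that they are close to one.

The smallness in \cite{mm3} is needed because the virial functional is built
from a fixed profile, through the weight $Q'/Q$ of \cite{martel}. Its derivative
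has a sign only up to terms that are cubic in the perturbation. We build the
weight from the solution itself. For a positive solution set
\begin{equation}\label{defz}
z=u_{xx}-\frac{u_x^2}{u}+f(u)-\frac{2F(u)}{u}.
\end{equation}
This function vanishes on solitary waves of every speed. We show that
\begin{equation}\label{formula}
\frac{d}{dt}\int\Big(\frac1u\Big)_xz^2\,dx
=-3\int\Big(\frac1u\Big)_{xx}z_x^2\,dx ,
\end{equation}
with no remainder, whatever $f$ is.

The right-hand side of \eqref{formula} has a sign when $1/u$ is convex. Our main
results, Theorems \ref{main} and \ref{mainH1}, solve the Liouville problem in
this class. The condition restricts the shape of $u$, but not its height, width
or symmetry. It holds for every positive log-concave function, and so for the
profiles \eqref{soliton}. For smooth solutions no uniform localization has to be
assumed. For $1<p\le5$ and integrable solutions it is enough to have the
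condition for $t\ge0$ (Theorem \ref{half}). Theorem \ref{emerge} applies to
solutions which may change sign and radiate. It shows that if all weak limits
along a path have convex reciprocal, then they are solitary waves.

We do not solve the Liouville problem for all positive solutions. Convexity of
$1/u$ forces a single hump, and it is a hypothesis on the whole trajectory: we
do not claim that the flow preserves it.

Three ideas in the proof come from earlier work. Running a virial argument on
the flux $u_{xx}+f(u)$, rather than on $u$, is the dual method of \cite{martel}
and \cite{mm3}. The passage from the flux to $z$ is a Moutard transformation
(see \cite{an}). Pairing a convex function of a solution with a solution of the
adjoint equation is the relative entropy device of \cite{mmp}.

In Section 2 we collect the properties of functions with convex reciprocal.
Section 3 contains the monotonicity formula and its equality case. The rigidity
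theorems are proved in Section 4, first for smooth solutions and then in the
energy space.

\section{Profiles with Convex Reciprocal}

The following class consists of the positive square integrable functions which
are $(-1)$-concave in the sense of the theory of convex measures \cite{borell}.

\begin{definition}
We denote by $\K$ the set of functions $v\in L^2(\R)$ such that $v>0$ everywhere
and $1/v$ is convex.
\end{definition}

\begin{lemma}\label{shape}
Let $v\in\K$.
\begin{itemize}
\item[(i)] For all $x,y\in\R$ one has $v(x)v(y)|x-y|\le M(v)$.
\item[(ii)] The function $v$ tends to zero at $\pm\infty$. It has a maximum
point, and it is monotone on each side of that point.
\item[(iii)] If $v\in C^8(\R)$ and $|v^{(8)}|\le K$, there is $C=C(K)$ such that
\[
|v^{(m)}(x)|\le C\,v(x)^{1-m/8},\qquad x\in\R,\quad 0\le m\le8 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $x<y$, and let $\ell$ be the affine function which agrees with $1/v$ at $x$
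and $y$. Since $1/v\le\ell$ on $[x,y]$,
\[
M(v)\ge\int_x^y\ell^{-2}=\frac{y-x}{\ell(x)\ell(y)} .
\]
This is (i). It follows that the convex function $1/v$ tends to $+\infty$ at
both ends of the line, which gives (ii).

By (ii), we have $0<v\le v(x)$ on one of the two half-lines with endpoint $x$.
Apply Taylor's formula on the interval of length $h$ in that half-line which
ends at $x$. The equivalence of norms on polynomials of degree at most seven
gives
\[
|v^{(m)}(x)|\le C\big(h^{-m}v(x)+h^{8-m}K\big).
\]
The choice $h=v(x)^{1/8}$ proves (iii).
\end{proof}

\section{The Monotonicity Formula}

Let $J\subset\R$ be an interval. In this section we assume the following.

\begin{itemize}
\item[{\bf (H1)}] $f\in C^\infty(0,\infty)$ and, as $s\to0^+$,
\[
|f(s)|+s|f'(s)|+s^2|f''(s)|=O(s^{3/4}).
\]
\item[{\bf (H2)}] $u\in C^\infty(J\times\R)$ solves \eqref{gkdv}, the functions
$\partial_x^mu$, $0\le m\le8$, are bounded on $J\times\R$, and $u(t)\in\K$ for
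all $t\in J$.
\end{itemize}

Condition {\bf (H1)} holds for every $f\in C^\infty(\R)$ with $f(0)=0$, for all
real powers $s^p$ with $p>1$, and for $f(s)=s\log s^2$.

\subsection{Two solutions of one linear equation}

Let $z$ be given by \eqref{defz}, and put
\[
\theta=\frac1u,\qquad b=f'(u)+6(\log u)_{xx},\qquad j=u_{xx}+f(u).
\]
The next lemma is a local computation, which uses only \eqref{gkdv} and $u>0$.

\begin{lemma}\label{linear}
We have
\begin{gather}
\theta_t+\theta_{xxx}+b\,\theta_x=0,\label{eqtheta}\\
z_t+z_{xxx}+b\,z_x=0,\label{eqz}\\
(uz)_x=u^2\,(j/u)_x.\label{wronsk}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{eqtheta} is the sum of the identities
\begin{gather*}
\theta_t=\frac{u_{xxx}+f'(u)u_x}{u^2},\qquad
\theta_{xxx}=-\frac{u_{xxx}}{u^2}+\frac{6u_xu_{xx}}{u^3}-\frac{6u_x^3}{u^4},\\
b\,\theta_x=-\frac{f'(u)u_x}{u^2}-\frac{6u_xu_{xx}}{u^3}+\frac{6u_x^3}{u^4}.
\end{gather*}

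Next, let $\mathcal L=\partial_t+\partial_x^3+f'(u)\partial_x$. Equation
\eqref{gkdv} says that $u_t=-j_x$, that is, $\mathcal Lu=0$. Since
$j_t=(\partial_x^2+f'(u))u_t$, we also have $\mathcal Lj=0$. Put
\[
\varphi=uz=uj-u_x^2-2F(u).
\]
From $(u_x^2+2F(u))_x=2u_xj$ we get
\begin{gather*}
\varphi_x=uj_x-u_xj,\qquad \varphi_{xx}=uj_{xx}-u_{xx}j,\\
\varphi_{xxx}=uj_{xxx}+u_xj_{xx}-u_{xx}j_x-u_{xxx}j .
\end{gather*}
The first of these formulas is \eqref{wronsk}. Using $u_t=-j_x$,
$\mathcal Lj=0$ and $f(u)=j-u_{xx}$, we find
\[
\varphi_t=-uj_{xxx}+2u_xj_{xx}+\big(j-2u_{xx}-uf'(u)\big)j_x .
\]
Because $j_x-u_{xxx}=f'(u)u_x$, these formulas add up to
\begin{equation}\label{eqphi}
\mathcal L\varphi=3(u_xj_{xx}-u_{xx}j_x)
=\frac3u\,(u_x\varphi_{xx}-u_{xx}\varphi_x).
\end{equation}
Now substitute $\varphi=uz$. Since $\mathcal Lu=0$, equation \eqref{eqphi}
becomes
\[
u\,\mathcal Lz+3u_xz_{xx}+3u_{xx}z_x
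=3u_xz_{xx}+\frac{6u_x^2}{u}z_x-3u_{xx}z_x .
\]
Dividing by $u$, we obtain \eqref{eqz}.
\end{proof}

\subsection{The Lyapunov functional}

The function $g(s)=f(s)-2F(s)/s$ satisfies the same bounds as $f$ in
{\bf (H1)}. Thus Lemma \ref{shape}(iii) gives, uniformly on $J\times\R$,
\begin{equation}\label{sizes}
\begin{gathered}
|\partial_x^mz|\le Cu^{3/4-m/8}\quad(0\le m\le2),\qquad |b|\le Cu^{-1/4},\\
|\partial_x^m\theta|\le Cu^{-1-m/8}\quad(0\le m\le3).
\end{gathered}
\end{equation}
Define
\[
W(t)=\int\theta_xz^2\,dx=-\int\frac{u_xz^2}{u^2}\,dx,
\]
and let $K=\sup u$. Changing variables to $s=u(t,x)$ on each side of a maximum
point, we see that the integral converges absolutely and
\begin{equation}\label{boundW}
|W(t)|\le2\int_0^K\min\big\{Cs^{3/2},\|z(t)\|_{L^\infty}^2\big\}\,
\frac{ds}{s^2}.
\end{equation}
In particular, $W$ is bounded on $J$.

\begin{theorem}\label{mono}
Assume {\bf (H1)} and {\bf (H2)}. For all $t_1<t_2$ in $J$,
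\begin{equation}\label{identity}
W(t_1)-W(t_2)=3\int_{t_1}^{t_2}\!\!\int\theta_{xx}z_x^2\,dx\,dt\ge0 .
\end{equation}
Consequently $\theta_{xx}z_x^2$ is integrable on $J\times\R$. Moreover, $M(u)$,
$E(u)$ and $I(u)\in(0,\infty]$ do not depend on $t$.
\end{theorem}

\begin{proof}
Put $q=\theta_x$ and $Z=z^2$. By Lemma \ref{linear},
\[
q_t+q_{xxx}+(bq)_x=0,\qquad Z_t+Z_{xxx}+bZ_x=6z_xz_{xx}.
\]
Therefore
\[
(qZ)_t+\big(qZ_{xx}-q_xZ_x+q_{xx}Z+bqZ\big)_x=(3qz_x^2)_x-3q_xz_x^2 .
\]
In other words,
\begin{equation}\label{local}
(\theta_xz^2)_t+\Phi_x=-3\theta_{xx}z_x^2,
\end{equation}
where
\[
\Phi=\theta_x(2zz_{xx}-z_x^2)-2\theta_{xx}zz_x+(\theta_{xxx}+b\theta_x)z^2 .
\]
By \eqref{sizes}, every term of $\Phi$ is $O(u^{1/8})$. So $\Phi$ is bounded,
and it tends to zero as $|x|\to\infty$ for each $t$. Integrate \eqref{local}
over $[t_1,t_2]\times[-R,R]$ and let $R\to\infty$. Dominated convergence on the
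left and monotone convergence on the right give \eqref{identity}. The
integrability follows because $W$ is bounded.

The same argument applies to the conservation laws $u_t+j_x=0$ and
\begin{gather*}
(u^2)_t+\big(2uj-u_x^2-2F(u)\big)_x=0,\\
\big(\tfrac12u_x^2-F(u)\big)_t+\big(u_xj_x-\tfrac12j^2\big)_x=0,
\end{gather*}
whose fluxes are bounded and vanish at infinity. The energy is finite because
$u_x^2+|F(u)|\le Cu^{7/4}$ and $u=O(1/|x|)$, by Lemma \ref{shape}.
\end{proof}

\subsection{The equality case}

The weight $\theta_{xx}$ may vanish on intervals, so zero dissipation does not
give $z_x=0$ at once. The next lemma deals with this point. We state it for
non-negative functions in order to apply it to limits of solutions.

\begin{lemma}\label{equality}
Let $v\ge0$ be bounded and continuous on $\R^2$, with $v(t,x)\to0$ as
$|x|\to\infty$ for each $t$. On the open set $P=\{v>0\}$, suppose that $v_t$ and
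$\partial_x^mv$, $m\le3$, are continuous and that $v$ solves \eqref{gkdv}.
Define $\theta$ and $z$ on $P$ with $v$ in place of $u$. If
\[
\theta_{xx}z_x^2=0\quad\text{and}\quad|z|\le Cv^{3/4}\qquad\text{on }P,
\]
then $z=0$ on $P$.
\end{lemma}

\begin{proof}
Let $G$ be the open subset of $P$ where $z_x\ne0$.

\medskip
\noindent{\bf Step 1: on $G$, the function $z_x$ is locally constant in $x$.}
In a small rectangle around $(t_0,x_0)\in G$ we have $\theta_{xx}=0$. Hence
$\theta=\alpha(t)x+\beta(t)$ there, with $\alpha$ and $\beta$ of class $C^1$.
Also $\alpha(t)\ne0$, since otherwise $v$ and $z$ would not depend on $x$ at
time $t$.

The derivation of \eqref{eqtheta} uses only the regularity assumed here. As
$(\log v)_{xx}=\alpha^2v^2$, that equation reads
\[
\alpha'x+\beta'+\alpha\big(f'(v)+6\alpha^2v^2\big)=0 .
\]
Substituting $x=(1/v-\beta)/\alpha$, we see that
\[
s\longmapsto f'(s)+6\alpha(t)^2s^2+\frac{\alpha'(t)}{\alpha(t)^2s}
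\]
is constant on the range of $v(t,\cdot)$ in the rectangle. For $t$ close to
$t_0$, these ranges contain a common neighborhood of $v(t_0,x_0)$. The functions
$1$, $s^2$ and $1/s$ are linearly independent there. Comparing two such times
shows that $\alpha$ is constant near $t_0$.

Thus $f'(s)+6\alpha^2s^2$ is constant on that neighborhood, and
\[
F(s)=-\tfrac12\alpha^2s^4+a_2s^2+a_1s+a_0
\]
there, for some constants $a_0,a_1,a_2$. Inserting this in \eqref{defz} gives,
near $(t_0,x_0)$,
\[
z=\alpha^2v^3+f(v)-\frac{2F(v)}v=-a_1-2a_0\theta .
\]
So $z_x=-2a_0\alpha$ is constant near that point.

\medskip
\noindent{\bf Step 2: $G$ is empty.}
Otherwise, for some $t_0$ the set $\{x:(t_0,x)\in G\}$ has a non-empty connected
component $S$. On $S$ the function $\theta(t_0,\cdot)$ is affine with non-zero
slope, and $z_x(t_0,\cdot)$ is a non-zero constant by Step 1. Since
$\theta\ge1/\sup v$, the interval $S$ has a finite endpoint $x_1$ in the
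direction in which $\theta$ decreases. By continuity, $v(t_0,x_1)>0$ and
$z_x(t_0,x_1)\ne0$. Then $(t_0,x_1)\in G$, which is impossible for an endpoint
of a component.

\medskip
\noindent{\bf Step 3: conclusion.}
For each $t$, the function $z$ is constant on every component of
$\{x:v(t,x)>0\}$. At the ends of such a component, finite or not, $v$ tends to
zero. The bound $|z|\le Cv^{3/4}$ shows that the constant is zero.
\end{proof}

\begin{proposition}\label{decay}
Assume {\bf (H1)} and {\bf (H2)} with $J\supset[0,\infty)$. Then
$\|z(t)\|_{L^\infty}\to0$ and $W(t)\to0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Suppose that $|z(t_n,x_n)|\ge\delta>0$ with $t_n\to+\infty$. By \eqref{sizes},
the numbers $u(t_n,x_n)$ are bounded away from zero. Put
$u_n(t,x)=u(t_n+t,x_n+x)$.

Both $u_x$ and $u_t=-u_{xxx}-f'(u)u_x$ are bounded. Hence a subsequence of $u_n$
converges locally uniformly on $\R^2$ to a bounded function $v\ge0$ with
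$v(0,0)>0$. By interpolation, the $x$-derivatives of order at most seven
converge locally uniformly as well. On $P=\{v>0\}$, equation \eqref{gkdv} then
gives the locally uniform convergence of $\partial_tu_n$, so $v$ solves
\eqref{gkdv} there. By Fatou's lemma and the conservation of $M$, the Lipschitz
function $v(t,\cdot)$ belongs to $L^2(\R)$. It therefore vanishes at infinity.

Let $\tilde\theta$ and $\tilde z$ be the functions associated with $v$ on $P$.
The bound $|\tilde z|\le Cv^{3/4}$ follows from \eqref{sizes}. Since
$\theta_{xx}z_x^2$ is non-negative and integrable, its integral over
$[t_n-T,t_n+T]\times\R$ tends to zero for each $T$. Thus
$\tilde\theta_{xx}\tilde z_x^2=0$ on $P$. Lemma \ref{equality} gives
$\tilde z(0,0)=0$, whereas $|\tilde z(0,0)|\ge\delta$. This contradiction proves
the first assertion. The second follows from \eqref{boundW} by dominated
convergence.
\end{proof}

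\section{Rigidity of Solutions of the gKdV Equation}

\subsection{First case: smooth solutions}

\begin{theorem}\label{main}
Assume {\bf (H1)} and {\bf (H2)} with $J=\R$. Then $u$ is a solitary wave.
\end{theorem}

\begin{proof}
The function $u(-t,-x)$ satisfies the same hypotheses, and its functional is
$-W(-t)$. So Proposition \ref{decay} gives $W(t)\to0$ both as $t\to+\infty$ and
as $t\to-\infty$. By \eqref{identity}, $\theta_{xx}z_x^2$ vanishes identically.
Lemma \ref{equality} then yields $z=0$ on $\R^2$.

By \eqref{wronsk}, there is a smooth function $c(t)$ such that $j=c(t)u$.
Equation \eqref{gkdv} becomes $u_t+c(t)u_x=0$, and hence
\[
u(t,x)=Q\Big(x-\int_0^tc(s)\,ds\Big),\qquad Q=u(0,\cdot).
\]
The relation $j=c(t)u$ now says that $Q''+f(Q)=c(t)Q$ for every $t$. Thus $c$ is
constant and $Q$ solves \eqref{ode}.
\end{proof}

\begin{corollary}
Assume {\bf (H1)}. Let $u$ be a smooth solution such that $u(t+T,x)=u(t,x-L)$
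for some $T>0$ and $L\in\R$. If {\bf (H2)} holds on $[0,T]$, then $u$ is a
solitary wave. In particular, no breather with these bounds remains in $\K$
during a whole period.
\end{corollary}

\begin{remark}
The condition $u(t)\in\K$ in Theorem \ref{main} cannot be weakened to
$0<u(t)\in L^2(\R)$, as the two-soliton solutions of the KdV equation show.
\end{remark}

\begin{remark}
A solitary wave satisfies $(Q')^2=cQ^2-2F(Q)$. So $1/Q$ is convex if and only if
$cQ^2+Qf(Q)-4F(Q)\ge0$, while $Q$ is log-concave if and only if
$Qf(Q)-2F(Q)\ge0$. Log-concavity is what makes the weight $Q'/Q$ of
\cite{martel} and \cite{mm3} monotone. It is a strictly stronger condition. For
$f(s)=s^4-s^2$, every solitary wave with $c>0$ belongs to $\K$, and none is
log-concave.
\end{remark}

For power nonlinearities a half-line of times is enough. We use the following
consequence of the sharp Gagliardo-Nirenberg inequality and its cases of
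equality (see \cite{nagy} and \cite{weinstein}). If $1<p\le5$ and a positive
function $v\in H^1(\R)$ satisfies $M(v)=M(Q_c)$ and $E(v)=E(Q_c)$, then $v$ is a
translate of one of the profiles \eqref{soliton}.

\begin{theorem}\label{half}
Let $f(s)=s^p$ with $p>1$. Assume {\bf (H2)} with $J=[0,\infty)$, and
$u(0)\in L^1(\R)$. Let $x(t)$ be a maximum point of $u(t)$.
\begin{itemize}
\item[(i)] If $p\le5$, then $u$ is a solitary wave.
\item[(ii)] If $p>5$, there is $c>0$ such that $u(t,x(t)+\cdot)\to Q_c$ in
$H^1(\R)$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $M$ and $I$ for the conserved values. We have $u(t,x(t))\ge M/I$, so Lemma
\ref{shape}(i) gives
\[
u(t,x(t)+y)\le I/|y| .
\]
Together with $u_x^2\le Cu^{7/4}$, this bounds the $H^1$ tails uniformly in $t$.
Hence every sequence $t_n\to+\infty$ has a subsequence along which
$u(t_n,x(t_n)+\cdot)$ converges, in $H^1(\R)$ and locally in $C^7$, to a
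function $v\ge0$ with $v(0)>0$ and $v'(0)=0$.

By Proposition \ref{decay}, the expression \eqref{defz} formed with $v$ vanishes
where $v>0$. Identity \eqref{wronsk} does not involve time. So, on the component
of $\{v>0\}$ containing the origin, there is a constant $c$ such that
\[
v''+v^p=cv,\qquad (v')^2=cv^2-\frac{2}{p+1}v^{p+1}.
\]
At the origin this gives $c=2v(0)^{p-1}/(p+1)>0$. By uniqueness for the
differential equation, $v=Q_c$ on that component, which is therefore $\R$. It
follows that $M(u(t))=M(Q_c)$ and $E(u(t))=E(Q_c)$ for all $t\ge0$.

If $p\le5$, each $u(t)$ is then a translate of a profile \eqref{soliton}. Thus
$z=0$, and we conclude as in the proof of Theorem \ref{main}. If $p>5$, the map
$c\mapsto M(Q_c)$ is injective, so the limit does not depend on the subsequence.
\end{proof}

\subsection{Second case: solutions in the energy space}

From now on we assume that
\begin{equation}\label{smoothf}
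f\in C^\infty(\R),\qquad f(0)=f'(0)=0 .
\end{equation}
A solution on $J$ is a function $u\in L^\infty(J;H^1(\R))$ which satisfies
\eqref{gkdv} in the sense of distributions. Then $u_t\in L^\infty(J;H^{-2}(\R))$.
By interpolation, $u$ has a representative which is continuous with values in
$L^2(\R)$, and bounded and uniformly continuous on $J\times\R$. We always use
that representative.

\begin{definition}\label{defnd}
A path is a Lipschitz function $X:J\to\R$ such that $X'\ge\sigma$ almost
everywhere, for some $\sigma>0$. A solution on $\R$ is non-dispersive if there
is a path $X$ for which
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{t\in\R}\int_{|x-X(t)|>R}u(t,x)^2\,dx=0 .
\end{equation}
\end{definition}

The next result is essentially due to Laurent and Martel \cite{lm}, and the
smoothing in exponentially weighted spaces goes back to Kato \cite{kato}. We
include a proof in the form that we need.

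\begin{proposition}\label{regular}
A non-dispersive solution belongs to $L^\infty(\R;H^m(\R))$ for every $m$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: exponential decay.}
Let $\Psi(t,x)$ be smooth, and bounded together with its derivatives. Since
$f(u)_x\in L^\infty(\R;L^2(\R))$, mollification in $x$ justifies the identity
\[
\frac d{dt}\int u^2\Psi\,dx=\int\Big(-3u_x^2\Psi_x+u^2(\Psi_t+\Psi_{xxx})
+2\big(uf(u)-F(u)\big)\Psi_x\Big)dx .
\]
Let $a=\sqrt\sigma/2$ and $\psi(x)=\arctan e^{ax}$, so that
$0<\psi'(x)\le ae^{ax}$ and $\psi'''\le a^2\psi'$. Given $t_0\in\R$ and $y_0>0$,
take
\[
\Psi(t,x)=\psi\Big(x-X(t_0)-y_0+\frac\sigma2(t_0-t)\Big),\qquad t\le t_0 .
\]
Then $\Psi_t+\Psi_{xxx}\le-\frac\sigma4\Psi_x$.

By \eqref{tight} and the $H^1$ bound, $u(t,X(t)+y)\to0$ as $|y|\to\infty$,
uniformly in $t$. By \eqref{smoothf}, there is therefore $R$ such that
$2(uf(u)-F(u))\le\frac\sigma4u^2$ for $|x-X(t)|>R$. At $x=X(t)+y$, the argument
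of $\psi$ is at most $y-y_0-\frac\sigma2(t_0-t)$. It follows that
\[
\frac d{dt}\int u^2\Psi\,dx\le C\sup_{|x-X(t)|\le R}\Psi_x
\le Ce^{-ay_0-a\sigma(t_0-t)/2}.
\]
The same bound on the argument and \eqref{tight} show that
$\int u^2\Psi\,dx\to0$ as $t\to-\infty$. Integrating up to $t_0$, we get
\[
\int_{x>X(t_0)+y_0}u(t_0,x)^2dx\le Ce^{-ay_0},
\]
with $C$ independent of $t_0$ and $y_0$. The symmetry $(t,x)\mapsto(-t,-x)$
gives the corresponding bound on the left. So, with $\kappa=a/4$, the estimate
\begin{equation}\label{weighted}
\sup_{t\in\R}\big\|e^{\pm\kappa(x-X(t))}u(t)\big\|_{H^s}<\infty
\end{equation}
holds for $s=0$ and both signs.

\medskip
\noindent{\bf Step 2: gain of regularity.}
Suppose that \eqref{weighted} holds for some $s\ge0$. Then $u$ is bounded in
$H^{\max\{s,1\}}$. So is $h=f(u)/u$, which is a smooth function of $u$ vanishing
at zero.

Fix $t_0$ and put $w=e^{\kappa(x-X(t_0))}u$. As $X$ is Lipschitz, $w$ and $hw$
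are bounded in $H^s$ on $[t_0-1,t_0]$, uniformly in $t_0$. Moreover,
\[
w_t+(\partial_x-\kappa)^3w=-(\partial_x-\kappa)(hw).
\]
The real part of $-(i\xi-\kappa)^3$ is $\kappa^3-3\kappa\xi^2$. Hence, for
$0<\tau\le1$ and $d\geq0$, the linear propagator at time $\tau$ gains $d$
derivatives with norm $O(\tau^{-d/2})$. We use Duhamel's formula on
$[t_0-1,t_0]$, with $d=3/2$ in the integral term. It bounds $w(t_0)$ in
$H^{s+1/2}$, uniformly in $t_0$. The opposite weight is treated by the same
symmetry as before. Thus \eqref{weighted} holds for $s+1/2$, and the proposition
follows by induction.
\end{proof}

\begin{theorem}\label{mainH1}
Assume \eqref{smoothf}. If $u$ is a non-dispersive solution of \eqref{gkdv} and
$u(t)\in\K$ for all $t\in\R$, then $u$ is a solitary wave.
\end{theorem}

\begin{proof}
By Proposition \ref{regular}, all $x$-derivatives of $u$ are bounded, and the
equation shows that $u$ is smooth in $(t,x)$. So {\bf (H1)} and {\bf (H2)} hold
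with $J=\R$, and Theorem \ref{main} applies.
\end{proof}

Our last result concerns solutions with no condition of sign or decay. Given a
solution $u$ and a path $X$ on $[0,\infty)$, let $\Omega$ be the set of all weak
$H^1$ limits of sequences $u(t_n,X(t_n)+\cdot)$ with $t_n\to+\infty$.

\begin{theorem}\label{emerge}
Assume \eqref{smoothf}. If $\Omega\subset\K$, then every element of $\Omega$ is
the profile of a solitary wave. When $f(s)=s^p$ for an integer $p\ge2$, the
converse also holds.
\end{theorem}

\begin{proof}
For bounded sequences in $H^1(\R)$, weak convergence is equivalent to locally
uniform convergence. So $\Omega$ is bounded in $H^1(\R)$ and compact for locally
uniform convergence. Its elements are positive, hence
$\inf_{v\in\Omega}v(0)>0$. By Lemma \ref{shape}(i), there is $C$ such that
\begin{equation}\label{tail}
v(y)\le C/|y|\qquad\text{for all }v\in\Omega,\ y\ne0 .
\end{equation}

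Let $v_0\in\Omega$ be the limit along $t_n$. By the Arzel\`a-Ascoli theorem we
may pass to a subsequence such that
\[
u(t_n+t,X(t_n)+x)\to\tilde u(t,x),\qquad X(t_n+t)-X(t_n)\to\tilde X(t),
\]
locally uniformly. Then $\tilde u$ is a solution on $\R$ with $\tilde u(0)=v_0$,
and $\tilde X$ is a path. For each $t$, the function
$\tilde u(t,\tilde X(t)+\cdot)$ is the limit along $t_n+t$, so it belongs to
$\Omega$. Thus $\tilde u(t)\in\K$, and \eqref{tail} shows that $\tilde u$ is
non-dispersive. By Theorem \ref{mainH1}, $\tilde u$ is a solitary wave.

For the converse, the profiles \eqref{soliton} and their translates are
log-concave, and so they belong to $\K$.
\end{proof}

\end{document}
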